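# Sharp threshold for chaos in a weakly damped driven Josephson circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak enough Josephson nonlinearity is expected to keep an inductively shunted circuit free of chaos, however it is driven. We determine how weak it must be. For the classical circuit with quality factor $Q$ and energy ratio $\beta=E_J/E_L$, we prove that if $\beta\le cQ^{-2/3}$, every trajectory converges to one of finitely many periodic orbits, for all drive amplitudes and frequencies. The exponent is optimal: for large $Q$ and $\beta=CQ^{-2/3}$, some drive creates a horseshoe. At a fixed drive frequency, regularity extends to $\beta$ of order $Q^{-1/2}/\ln Q$, and to exponentially large $Q$ for initial conditions in a given disk. The proofs assume no conjecture on routes to chaos and no bound on the periods of the orbits.

---

Strong periodic drives are a basic tool for operating superconducting circuits, and the onset of chaos is one of the effects that limit their use. An inductive shunt was proposed as a protection against drive-induced instabilities [1]. Burgelman, Rouchon, Sarlette and Mirrahimi [2] then identified the ratio $\beta$ of Josephson to inductive energy as the *regularity parameter* of the shunted circuit. Their simulations tie the loss of confined Schrödinger cat states to chaos in the classical equations. Later studies have located strong-drive thresholds in related circuits through simulations, approximate criteria and experiments [3–5].

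Much less has been proved. To our knowledge, the strongest rigorous criteria for the shunted circuit are the two given in Ref. [2]. The first excludes chaos for $\beta\lesssim1/Q$, but the flow is then a contraction and has no subharmonics. The second states that a subharmonic of period below $\bar\tau$ cannot undergo period-doubling if $\beta\lesssim0.53/\bar\tau$. As those authors point out, two steps separate this from the absence of chaos. One is a bound independent of the period. The other is the Gambaudo–Tresser conjecture, which is known under a mild dissipation hypothesis [6] that has not been verified for this circuit. This letter excludes chaos directly, without either step, and finds the optimal dependence on $Q$.

We consider the classical model of Ref. [2],

$$
\frac{dx}{d\tau}=p,\qquad \frac{dp}{d\tau}=-x-\frac pQ-\beta\sin\big(x+\xi_d\sin(\nu_d\tau)\big),\tag{1}
$$

with $\beta>0$. We write $T_d=2\pi/\nu_d$ and $\omega_0=\sqrt{1-1/(4Q^2)}$. We call the system *regular* if it has finitely many periodic solutions and every solution converges to one of them. Its Poincaré map $\mathcal P$ then has zero topological entropy, although several subharmonics may coexist. We call it *chaotic* if $\mathcal P$ has positive topological entropy on a compact invariant set. The letters $c$ and $C$ denote positive absolute constants, whose values may change from one occurrence to the next.

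Our main result locates the boundary between these behaviors up to a constant factor.

**Theorem 1.** *Let $Q\ge1$.*

*(a) If $\beta^{3/2}Q\le c$, then (1) is regular for every $(\nu_d,\xi_d)$.*

*(b) If $\beta\le c$ and $\beta^{3/2}Q\ge C$, with $Q=\infty$ allowed, then (1) is chaotic for some $(\nu_d,\xi_d)$.*

For large $Q$, the value of $\beta$ below which all drives are safe is therefore of order $Q^{-2/3}$. In particular, no $\beta>0$ is small enough to exclude chaos for all drives and all finite losses.

The exponent has a simple heuristic explanation. The most dangerous drive is slow and strong, with a peak phase velocity $\xi_d\nu_d$ just above the oscillator frequency. It is resonant during a fraction $\sqrt\beta$ of the time, and it then stretches phase space at a rate of order $\beta$. Damping has to compensate for the mean rate $\beta^{3/2}$.

When the drive frequency is prescribed, much weaker damping suffices.

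**Theorem 2.** *Let $Q\ge1$, and replace $\xi_d\sin(\nu_d\tau)$ in (1) by any continuous $T_d$-periodic function.*

*(a) For $R\ge1$ and integers $n\ge1$ and $m$, set*
$$\epsilon=\beta nT_d+R\,|\omega_0nT_d-2\pi m| .$$
*If $\epsilon\le c$ and $Q\le T_d\,e^{c/\epsilon}$, then every solution starting in $x^2+p^2\le R^2$ converges to an $nT_d$-periodic solution. If $\beta T_d\le1$, one can always choose $n,m$ so that $\epsilon\le C\sqrt{\beta RT_d}$.*

*(b) If $\beta T_d\le c$ and $Q\,\beta^2T_d\ln^2(\beta T_d)\le c$, then the system is regular.*

Both bounds are independent of the amplitude, the waveform and the flux bias. Cat states are operated near a fixed $(n{:}m)$-resonance, at a detuning of order $\beta$. For fixed $R$, part (a) then allows $\ln Q$ to be of order $1/\beta$.

We also improve the period-doubling bound of Ref. [2] in its own setting, where $Q$ is arbitrarily large. Let $\omega_\pm=\sqrt{\max(0,\omega_0^2\pm\beta)}$.

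**Theorem 3.** *Let $1/2<Q\le\infty$. A solution of (1) of period $\tau_0=nT_d$ cannot undergo period-doubling if the interval $[\omega_-\tau_0/\pi,\ \omega_+\tau_0/\pi]$ contains no odd integer. This applies to every subharmonic of period at most $\bar\tau$ as soon as $(\omega_+-\omega_-)\bar\tau<\pi$, and in particular if $\beta<2.22\,\omega_0/\bar\tau$.*

Here a subharmonic is understood not to be $T_d$-periodic. The constant $2.22$ replaces $0.53$, and it can be taken arbitrarily close to $\pi$ for large $\bar\tau$. At the value $\beta=0.5$ simulated in Ref. [2], and for $Q\to\infty$, the theorem protects all period-3 orbits for $\sqrt6<\nu_d<3\sqrt2$. The earlier bound required $\beta<0.12$ in that range.

The proofs are given in the supplementary material. Their central step turns a recurrent orbit of a near-identity map into a closed curve that is almost tangent to an area-contracting vector field, and shows that no such curve exists. It builds on Bendixson's criterion and its robust versions [7], on rotated vector fields [8], on Bonatti's closed curves for near-identity maps [9], and on Neishtadt's interpolation theorem [10,11]. The use of Dirichlet's theorem to make an iterate close to the identity follows Lochak [12]. Simó and Vieiro [13] have described how weak dissipation simplifies resonance zones near an elliptic point. What we add is an interpolation whose *relative* error is exponentially small, estimates that are uniform over all drives, and a matching horseshoe.

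In conclusion, chaos is excluded for every drive when $\beta\lesssim Q^{-2/3}$, and this scaling cannot be improved. The results concern the classical dynamics. We have not evaluated the constants in Theorems 1 and 2, so these theorems do not certify $\beta=0.5$. The horseshoe of Theorem 1(b) need not be an attractor, and it uses a frequency $\nu_d$ of order $\beta^{3/2}$. Whether a $Q$-independent threshold exists at fixed $\nu_d$ remains open.

---

# Supplementary material

## I. Normal form and basic properties

In this section we fix the notation and collect some elementary facts.

Following Ref. [2], we set $t=\omega_0\tau$ and $z=\big(x,\ (p+x/2Q)/\omega_0\big)$. The parameters become $\kappa=1/(2Q\omega_0)$, $\nu=\nu_d/\omega_0$, $T=2\pi/\nu$ and $\beta/\omega_0^2$. For $Q\ge1$ these changes only affect absolute constants, so in Secs. I–IV we write $\beta$ for $\beta/\omega_0^2$.

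Let $\mathrm{Rot}_\theta$ be the rotation by $\theta$, let $z^\perp=\mathrm{Rot}_{\pi/2}z$, and let $e(t)=(\cos t,\sin t)$. In the rotating frame $w=\mathrm{Rot}_tz$, Eq. (1) reads

$$
\dot w=-\kappa w+\beta f(w,t),\qquad f(w,t)=-e(t)^\perp\sin\big(w\cdot e(t)+\phi(t)\big).\tag{S1}
$$

Here $\phi(t)=\xi\sin\nu t$, and we may take $\xi=\xi_d\ge0$. In Secs. I and II, $\phi$ can be any continuous $T$-periodic function.

We have $|f|\le1$, $\|Df\|\le1$ and $\operatorname{div}f=0$. With $\gamma=\kappa T=T_d/2Q$, the Poincaré map is a real-analytic diffeomorphism of the plane, of the form

$$
\mathcal P(z)=e^{-\gamma}\mathrm{Rot}_{-T}\,z+g(z),\qquad |g(z)|=|w(T)-e^{-\gamma}w(0)|,\qquad\det D\mathcal P=e^{-2\gamma}.
$$

If $\kappa>\beta$, the flow is a contraction and the system is regular. We therefore assume $\kappa\le\beta$, and also $\kappa>0$ until the end of Sec. III.

Let $D_r$ be the closed disk of radius $r$ centered at the origin. Since $d|w|/dt\le-\kappa|w|+\beta$, every orbit enters $D_\rho$, with $\rho=2\beta/\kappa$, and stays there. In particular, the system is regular if some iterate of $\mathcal P$ is a contraction of $D_\rho$. We denote by $V_r(D)$ the $r$-neighborhood in $\mathbb C^2$ of a real disk $D$.

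**Lemma 1.** *Each iterate $F=\mathcal P^n$ has finitely many fixed points. An orbit of $F$ that accumulates only at fixed points converges to one of them.*

*Proof.* The fixed points form a compact set. At each of them $DF\ne I$, because $\det DF<1$. One component of $F-\mathrm{id}$ thus has a nonzero gradient, and its zero set is locally an analytic arc. On this arc, the other component either has an isolated zero or vanishes identically. Hence the non-isolated fixed points form a compact one-dimensional manifold without boundary. If it were nonempty, it would contain a circle bounding an invariant disk, which contradicts area contraction.

For the second claim, the steps $|z_{k+1}-z_k|$ of such an orbit tend to zero, and it has finitely many accumulation points. It therefore has only one. ∎

## II. Avoiding chaos at a given drive frequency

In this section we prove Theorem 2, in three steps.

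- An area-contracting vector field has no closed curve almost tangent to it (Sec. II A).
- The orbits of an analytic near-identity map lie on curves almost tangent to such a field (Sec. II B).
- A suitable iterate of $\mathcal P$ is close to the identity on a disk that the orbits do not leave (Sec. II C).

### A. A Bendixson criterion for almost tangent curves

Let $X$ be a $C^1$ vector field on a convex open set $\Omega\subset\mathbb R^2$, and let $0<\delta<\pi/2$. We call a piecewise $C^1$ curve in $\Omega$ *admissible* if, all along it, $X$ and the velocity are nonzero and make an angle smaller than $\delta$.

**Lemma 2.** *There is no closed admissible curve if*
$$
\operatorname{div}X+\tan\delta\,|\operatorname{curl}X|<0\quad\text{on }\Omega.\tag{S2}
$$

*Proof.* By (S2), both rotated fields $X_\pm=\mathrm{Rot}_{\pm\delta}X$ have negative divergence, since
$$\operatorname{div}X_\pm=\cos\delta\operatorname{div}X\mp\sin\delta\operatorname{curl}X .$$

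Suppose that a closed admissible curve exists. A fine enough inscribed polygon is still admissible. After subdivision at its self-intersections, it is a closed walk in a finite directed graph, so it contains a directed cycle. No segment is traversed in both directions, because $\delta<\pi/2$. The cycle is therefore an admissible Jordan polygon, and its interior lies in $\Omega$.

If it runs counterclockwise, $X_-$ points outward on every edge. If it runs clockwise, $X_+$ does. Both cases contradict the divergence theorem. ∎

### B. Excluding recurrence for a near-identity map

**Lemma 3.** *Let $D$ be a closed disk, and let $F$ be holomorphic on $V_1(D)$ and real on real points. Suppose that $|F-\mathrm{id}|\le\epsilon\le c$ on $V_1(D)$, and that $\det DF=e^{-2\Gamma}$ with a constant $\Gamma\ge e^{-c/\epsilon}$. Then there are $X$ and $\delta\le\epsilon$ satisfying (S2) on a convex neighborhood of $D$, with the following properties.*

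*(i) Each non-fixed $z\in D$ is joined to $F(z)$ by an admissible arc $\zeta(s)$, $0\le s\le1$, with*
$$\zeta'(0)=X(z),\qquad|\zeta'(s)-(F(z)-z)|\le C\epsilon\,|F(z)-z| .$$

*(ii) An orbit of $F$ that stays in $D$ accumulates only at fixed points.*

*Proof.* We write $V_r=V_r(D)$, and $\Phi^s_Y$ for the flow of a field $Y$. The letter $b$ stands for bounds of the form $Ce^{-c'/\epsilon}$, where $c'>0$ is absolute and independent of the constant $c$ in the statement.

• *Interpolating flow.* We apply the theorem recalled below with $S=V_{1/2}$ and $r=1/3$. It gives a field $Y$, holomorphic on $V_{0.6}$ and real on real points, with $|Y|\le3\epsilon$ on $V_{0.6}$ and $|\Phi^1_Y-F|\le b$ on $V_{1/2}$. Cauchy's estimates give $\|DY\|\le C\epsilon$ on $V_{1/2}$, $\|D\Phi_Y^1-DF\|\le b$ on $V_{0.4}$, and $\Gamma\le C\epsilon$.

• *Divergence of $Y$.* Set $\chi=\operatorname{div}Y+2\Gamma$, so that $|\chi|\le C\epsilon$ on $V_{1/2}$. By Liouville's formula, for $z\in V_{0.4}$,
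$$
\Big|\int_0^1\chi(\Phi_Y^s z)\,ds\Big|=\big|\ln\det D\Phi^1_Y(z)-\ln\det DF(z)\big|\le b .
$$
Let $r\le0.4$ and $z\in V_{r-9\epsilon}$. The trajectory of $z$ has length at most $3\epsilon$ and stays in $V_{r-6\epsilon}$. Cauchy's estimate then gives $|\chi(\Phi^s_Yz)-\chi(z)|\le\frac12\sup_{V_r}|\chi|$. Therefore
$$
\sup_{V_{r-9\epsilon}}|\chi|\le\tfrac12\sup_{V_r}|\chi|+b .
$$
Iterating this $\lfloor1/(90\epsilon)\rfloor$ times yields $|\chi|\le b$ on $V_{0.3}$.

• *Exact interpolation.* The absolute error $b$ gives no control on directions near a fixed point, so we remove it. For $z\in V_{0.4}$ and a constant vector $u$ with $|u|\le\epsilon$, we have $\partial_u\Phi^1_{Y+u}(z)=I+O(\epsilon)$. By the contraction principle, the equation
$$\Phi^1_{Y+u}(z)=F(z)$$
has a unique such solution $u(z)$. It is holomorphic in $z$, real on real points, and bounded by $b$. Hence $\|Du\|\le b$ on $V_{0.3}$.

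Let $\Omega$ be the set of real points of $V_{0.3}$, and define $X(z)=Y(z)+u(z)$. On $\Omega$ we have $\operatorname{div}X\le-2\Gamma+b$ and $|\operatorname{curl}X|\le1$.

• *Admissible arcs.* For a non-fixed $z\in D$, let $\zeta$ solve $\zeta'=Y(\zeta)+u(z)$ with $\zeta(0)=z$. Then $\zeta(1)=F(z)$ and $\zeta'(0)=X(z)$. Since $\zeta''=DY\,\zeta'$, we have $\zeta'(s)=(I+O(\epsilon))X(z)$. This shows that $X(z)\neq0$ and gives the estimate in (i). Moreover,
$$
|X(\zeta(s))-\zeta'(s)|=|u(\zeta(s))-u(z)|\le\|Du\|\,|\zeta(s)-z|\le b\,|\zeta'(s)| .
$$
Fix one value of $b$ that is valid in all these bounds, and take $\tan\delta=2b$. The arc is then admissible. Condition (S2) holds as soon as $\Gamma\ge2b$, which is the case if $c$ is small enough.

• *No recurrence.* Suppose that an orbit $(z_k)$ in $D$ accumulates at a non-fixed point $a$. Then no $z_k$ is fixed. Take $z_j$ and $z_k$ close to $a$, with $k>j+1$. To the arc from $a$ to $F(a)$, add
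$$(1-s)(z_k-a)+s\,(z_{j+1}-F(a)).$$
Admissibility is an open condition in the $C^1$ topology, so the result is an admissible arc from $z_k$ to $z_{j+1}$. Together with the arcs from $z_{j+1}$ up to $z_k$, it forms a closed admissible curve. This contradicts Lemma 2. ∎

The proof used the following form of Neishtadt's theorem.

**Theorem** (Gelfreich and Vieiro [11], Theorem 1). *Equip $\mathbb C^n$ with the maximum norm. Let $F$ be holomorphic on the $r$-neighborhood of a set $S\subset\mathbb C^n$, with $|F-\mathrm{id}|\le\epsilon\le r/(6\mathrm e)$ there. Then there is a field $Y$, holomorphic and bounded by $2\epsilon$ on the $r/3$-neighborhood of $S$, such that $|\Phi^1_Y-F|\le3\epsilon\exp(-r/(6\mathrm e\epsilon))$ on $S$. The field $Y$ is a real linear combination of iterates of $F$.*

### C. Application to the Poincaré map

In this subsection we suppose that

$$
g\text{ extends holomorphically to }V_2(D_\rho),\text{ with }|g|\le\eta .\tag{S3}
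$$

**Lemma 4.** *Assume (S3). For $R\ge1$ and integers $n\ge1$ and $m$, set $\theta=2\pi m-nT$ and $\epsilon=n\eta+R|\theta|$. If $\epsilon\le c$ and $\gamma\ge e^{-c/\epsilon}$, then every orbit of $F=\mathcal P^n$ starting in $D_R$ converges to a fixed point.*

*Proof.* If $\gamma\ge\eta$, Cauchy's estimate gives $\|D\mathcal P\|\le e^{-\eta}+\eta/2<1$ on $D_\rho$, and we are done. So let $\gamma<\eta$. On $D_\rho$ we have $|\mathcal P(z)|\le e^{-\gamma}|z|+\eta$. Hence every orbit enters the disk of radius $\rho_*=\min(\rho,2\eta/\gamma)$ and stays there.

• *Choice of the disk.* By induction on the number of iterates, using $n\eta<1$,
$$|F(z)-e^{-n\gamma}\mathrm{Rot}_\theta z|\le n\eta\quad\text{on }V_1(D_\rho).$$
Set $R_1=\max(R,\,200n\eta/|\theta|)$, with $R_1=\infty$ if $\theta=0$, and $R_2=\min(2R_1,\rho_*)$. On $V_1(D_{R_2})$ we get
$$|F-\mathrm{id}|\le n\eta+(n\gamma+|\theta|)(R_2+1)\le C\epsilon .$$
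Lemma 3 thus applies on $D_{R_2}$, with $\Gamma=n\gamma$. In view of Lemma 1, it remains to show that the orbit eventually stays in $D_{R_2}$. This is clear if $R_2=\rho_*$, so we suppose $R_2=2R_1<\rho_*$.

• *The orbit does not escape.* Join successive points of the orbit by the arcs of Lemma 3. Their lengths are at most $C\epsilon<1/2$. For $R_1/2\le|z|\le2R_1$,
$$
|F(z)-z-\theta z^\perp|\le3n\eta+\tfrac12\theta^2|z|\le(0.03+|\theta|)\,|\theta|\,|z| .
$$
By Lemma 3(i), in the annulus $R_1\le|\zeta|\le2R_1$, both $X$ and the velocity of the curve make an angle below $1/20$ with $\theta\zeta^\perp$. The polar angle is therefore monotone there, and a full turn multiplies the radius by at most $e^{2\pi\tan(1/20)}<2$.

Suppose that the curve reaches the radius $2R_1$, and consider its last passage at radius $R_1$ before it first does so. The next full turn stays in the annulus and ends farther out on the same ray. Close this turn with the radial segment between its endpoints. The field $X_-$ if $\theta>0$, or $X_+$ if $\theta<0$, points out of the resulting Jordan curve, both along the turn and along the segment. This is impossible, since its divergence is negative. ∎

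For $\eta\le R$, Dirichlet's approximation theorem provides $n\le\sqrt{R/\eta}$ and $m$ with $|\theta|\le2\pi\sqrt{\eta/R}$. For this choice,

$$
\epsilon\le8\sqrt{\eta R}.\tag{S4}
$$

**Corollary 1.** *If (S3) holds with $\eta\le c$ and $\gamma\ge C\eta^2\ln^2\eta$, then the system is regular.*

*Proof.* As above, we may assume $\gamma<\eta$. Every orbit then enters $D_R$ with $R=2\eta/\gamma$. By (S4) we can achieve $\epsilon\le12\eta/\sqrt\gamma\le12/(\sqrt C\,|\ln\eta|)$. For large $C$, the bound $e^{-c/\epsilon}$ of Lemma 4 is then at most $\eta^2\le\gamma$. Lemmas 4 and 1 conclude the proof. ∎

*Proof of Theorem 2.* Take a complex initial condition with $|\operatorname{Im}w(0)|\le2$. As long as $|\operatorname{Im}w|\le3$, we have $|f|\le\cosh3$, so that $|w(t)-e^{-\kappa t}w(0)|\le\beta t\cosh3$. If $\beta T\cosh 3<1$, this remains valid up to $t=T$. Hence (S3) holds with

$$
\eta=\beta T\cosh3 .\tag{S5}
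$$

Since $\gamma=T_d/2Q$, part (a) follows from Lemma 4 and Dirichlet's theorem. Part (b) follows from Corollary 1. ∎

## III. Avoiding chaos for all drive parameters

In this section we prove Theorem 1(a). The bound (S5) deteriorates as $\nu\to0$, because it ignores the oscillations of $f$. We exploit them through the exponentially weighted averaging of Bogoliubov and Mitropolsky [14]. We denote by $A=\xi\nu$ the peak value of $\dot\phi$, and by $\langle\cdot\rangle$ the mean over one drive period.

### A. Change of variables

Let $a_k(w)$ be the Fourier coefficients of the $2\pi$-periodic function $\frac i2e(t)^\perp e^{iw\cdot e(t)}$. Then

$$
f=\sum_{k\in\mathbb Z}f_k,\qquad f_k=a_k(w)\,e^{i(kt+\phi(t))}+\text{c.c.},\tag{S6}
$$

where each $f_k$ is continued analytically from real $w$. Parseval's identity gives $\sum_k|a_k(w)|^2\le C$ for $|\operatorname{Im}w|\le4$, uniformly in $\operatorname{Re}w$. With $J_l$ the Bessel functions, the term
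$$f_0=-J_1(|w|)\,\frac{w^\perp}{|w|}\cos\phi(t)$$
is tangent to the circles centered at the origin.

Set $\hat f=f$ if $A>1/2$, and $\hat f=f-f_0$ if $A\le1/2$. For a rate $\alpha\in[\beta,1]$, define
$$
G(w,t)=\int_0^\infty e^{-\alpha s}\hat f(w,t-s)\,ds,\qquad c_k(t)=\int_0^\infty e^{-\alpha s+ik(t-s)+i\phi(t-s)}\,ds .
$$
Let $M(t)=\big(\sum_k|c_k(t)|^2\big)^{1/2}$, where the sum runs over the indices present in $\hat f$. This function is $T$-periodic. The Cauchy–Schwarz inequality, the boundedness of $\hat f$ and Cauchy's estimates give

$$
|G|+\|DG\|+\|D^2G\|\le C\min\big(M(t),1/\alpha\big)\quad\text{for }|\operatorname{Im}w|\le3.\tag{S7}
$$

Consider a solution $w(t)$ with $|\operatorname{Im}w|\le3$ and $|w|\le\rho+3$, so that $|\dot w|\le C\beta$. Let $v(t)$ solve the linearized equation $\dot v=-\kappa v+\beta Df\,v$. Set $y=w-\beta G(w,t)$ and $\hat v=(I-\beta DG)v$. Using $\partial_tG=\hat f-\alpha G$, we find
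$$
\begin{aligned}
\dot y&=-\kappa y+\beta(f-\hat f)+\beta\big[(\alpha-\kappa)G-DG\,\dot w\big],\\
\dot{\hat v}&=-\kappa\hat v+\beta D(f-\hat f)\,v+\beta\big[\alpha DG-\beta DG\,Df-D^2G\,\dot w\big]v .
\end{aligned}
$$
Since $\kappa\le\beta\le\alpha$, the bound (S7) reduces these equations to

$$
\dot y=-\kappa y+\beta(f-\hat f)(w,t)+O(\beta\alpha M),\tag{S8}
$$
$$
\dot{\hat v}=-\kappa\hat v+\beta D(f-\hat f)(w,t)\,v+O(\beta\alpha M|v|).\tag{S9}
$$

### B. A bound on the oscillatory integrals

**Lemma 5.** *(i) If $A\le1/2$ and $\nu^3\le\alpha\le1$, then $M(t)\le C$.*

*(ii) If $A>1/2$ and $\nu^{2/3}\le\alpha\le1$, then $\langle M\rangle\le C\alpha^{-1/2}$.*

*Proof.* Let $d_k=k+\dot\phi$. The integrand $E(s)$ of $c_k$ satisfies $E'=-\Psi E$, with $\Psi(s)=\alpha+id_k(t-s)$. For a smooth periodic amplitude $q$, integration by parts gives

$$
\int_0^\infty qE\,ds=\frac{q(0)E(0)}{\Psi(0)}+\int_0^\infty(q/\Psi)'E\,ds.\tag{S10}
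$$

In case (i) we have $k\ne0$, so $|\Psi|\ge|k|/2$, while $|\Psi^{(j)}|\le\nu^j$ for $j\ge1$. Three applications of (S10) give $|c_k|\le C(1+\nu^3/\alpha)/|k|$, which proves (i).

In case (ii), let $\mathcal K$ be the set of integers $k$ with $\big||k|-A\big|\le1$. It has at most six elements, and
$$
\langle M\rangle\le\sum_{k\in\mathcal K}\langle|c_k|\rangle+\Big(\sum_{k\notin\mathcal K}\langle|c_k|^2\rangle\Big)^{1/2}.
$$

• *Indices in $\mathcal K$.* We apply (S10) once and average over $t$:
$$
\langle|c_k|\rangle\le\Big\langle\frac1{|\alpha+id_k|}\Big\rangle+\frac1\alpha\Big\langle\frac{|\dot d_k|}{\alpha^2+d_k^2}\Big\rangle .
$$
Since $d_k=k+A\cos\nu t$ and $A>1/2$, the inequality $|d_k|\le h$ holds during a fraction at most $C\sqrt h$ of the period. Summing over the dyadic values $h=2^j\alpha$ bounds the first term by $C\alpha^{-1/2}$. The function $d_k$ is monotone on each half period, so the second term is at most $2\pi/(\alpha^2T)=\nu/\alpha^2\le\alpha^{-1/2}$.

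• *Other indices.* The expansion $e^{i\phi}=\sum_lJ_l(\xi)e^{il\nu t}$ gives
$$
\sum_{k\notin\mathcal K}\langle|c_k|^2\rangle=\sum_{k\notin\mathcal K}\sum_l\frac{J_l(\xi)^2}{\alpha^2+(k+l\nu)^2}.
$$
We must bound this by $C/\alpha$. We use $\sum_lJ_l^2=1$ and the classical inequalities (Ref. [15], §§3.31, 8.5 and 13.74)
$$
J_l(\xi)^2\le\frac{2/\pi}{\sqrt{|\xi^2-l^2|}},\qquad|J_l(\xi)|\le\frac{(\xi/2)^{|l|}}{|l|!}.
$$
The terms with $|k+l\nu|\ge1/2$ contribute at most $C\sum_lJ_l^2=C$. Consider now those with $|k+l\nu|<1/2$.

If $|k|\le2A+1$, we use $\big||l\nu|-A\big|\ge\frac12\big||k|-A\big|$. The first inequality gives $J_l^2\le C\nu\big(A\,\big||k|-A\big|\big)^{-1/2}$. Also $\nu\sum_l\big(\alpha^2+(k+l\nu)^2\big)^{-1}\le C/\alpha$, because $\nu\le\alpha$. These terms thus contribute at most
$$
\frac C\alpha\sum_{k\notin\mathcal K,\ |k|\le2A+1}\big(A\,\big||k|-A\big|\big)^{-1/2}\le\frac C\alpha\sqrt{\frac{A+1}A}\le\frac C\alpha .
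$$

If $|k|>2A+1$, then $|l|>2\xi$, and each $l$ occurs for at most one $k$. The second inequality gives $|J_l|\le(\mathrm e/4)^{|l|}$. Since $\xi>1/(2\nu)$, these terms contribute at most $C\alpha^{-2}(\mathrm e/4)^{4\xi}\le C\nu/\alpha^2\le C/\alpha$. ∎

### C. Combining the estimates into a uniform criterion

*Proof of Theorem 1(a).* The hypothesis allows us to assume that $\beta$ is small and that $\kappa\ge K\beta^{3/2}$, with $K\ge1$ a large constant. We first fix a large constant $K_1$, and then $K$. Four cases cover all drives.

• *Case 1: $\nu\ge\beta^{1/3}$.* By (S5), we have $\eta\le C\beta^{2/3}$ and $\gamma/\eta\ge c\beta^{1/2}$. For small $\beta$, the latter ratio exceeds $C\eta\ln^2\eta$, and Corollary 1 applies.

• *Case 2: $\nu<\beta^{1/3}$ and $A\le1/2$.* Take $\alpha=\beta$, so that $M\le C$ by Lemma 5(i). Consider real solutions in $D_\rho$. We have $f_0(w,t)=f_0(y,t)+O(\beta)$ and $f_0(y,t)\cdot y=0$. Equation (S8) thus gives $d|y|/dt\le-\kappa|y|+C\beta^2$. After a time that is uniform over $D_\rho$,
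$$|w|\le C\beta^2/\kappa+C\beta\le C\beta^{1/2}.$$
The matrix $Df_0(w,t)$ is antisymmetric up to $O(|w|)$. From that time on, (S9) yields
$$d|\hat v|/dt\le(-\kappa+C\beta^{3/2})\,|\hat v| .$$
For large $K$, an iterate of $\mathcal P$ is therefore a contraction of $D_\rho$.

• *Case 3: $A>1/2$ and $\nu^{2/3}\le K_1\beta$.* Take $\alpha=K_1\beta$. By (S7), $\beta\|DG\|\le C/K_1\le1/2$, so $|v|$ and $|\hat v|$ are comparable. Equation (S9) gives
$$d|\hat v|/dt\le\big(-\kappa+C\beta\alpha M(t)\big)\,|\hat v| .$$
By Lemma 5(ii), the mean of this rate is at most $-\kappa+C\sqrt{K_1}\,\beta^{3/2}$, which is negative for large $K$. Again an iterate of $\mathcal P$ is a contraction of $D_\rho$.

• *Case 4: $A>1/2$, $\nu<\beta^{1/3}$ and $\nu^{2/3}>K_1\beta$.* Take $\alpha=\nu^{2/3}$ and $w(0)\in V_2(D_\rho)$. Equation (S8) is valid as long as $|w(t)-e^{-\kappa t}w(0)|\le1$. Together with (S7) and Lemma 5(ii), it gives, for such $t\le T$,
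$$
|w(t)-e^{-\kappa t}w(0)|\le C\beta/\alpha+C\beta\alpha T\langle M\rangle\le C\beta\nu^{-2/3}.
$$
The right-hand side is at most $C/K_1<1$, so the estimate holds up to $t=T$. This proves (S3) with $\eta=C\beta\nu^{-2/3}\le C/K_1$. On the other hand, $\gamma\ge2\pi\beta^{3/2}/\nu=c\,\eta^{3/2}$. Corollary 1 applies if $K_1$ is large enough. ∎

## IV. A chaotic regime at weak damping

In this section we prove Theorem 1(b). We choose a drive that crosses the resonance $|\dot\phi|=1$ twice in each half period. Each crossing gives a radial kick, and the motion between crossings produces a large twist. Their alternation creates a topological horseshoe.

Write $w=\sqrt{2I}\,(\cos\vartheta,\sin\vartheta)$ and $j(I)=J_1(\sqrt{2I})$. Since
$$j^2=\tfrac12I-\tfrac14I^2+\tfrac5{96}I^3+O(I^4),$$
we can fix $I_0\in(0,1/2)$ with $j(I_0)>0$ and $(j^2)'''(I_0)\ne0$.

We will choose three constants in this order: $U$ large, $\mu$ small, and $L$ large. The drive is then defined by

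$$
\nu=(\beta/\mu)^{3/2}L^{-1/2},\qquad A=\xi\nu=1+h,\qquad h=\frac{L\beta}{2\mu}.\tag{S11}
$$

Below, $o(1)$ refers to the limit $\beta\to0$, $\kappa T\to0$ at fixed $U,\mu,L$. The constants in $C$ and $O(\cdot)$ do not depend on $U,\mu,L$. The value $\kappa=0$ is allowed.

### A. Reduction to a single resonance

Set $s=\beta t/\mu$ and $t_1=2L\mu/\beta$, and define
$$\sigma(s)=\frac{Ls}2-\frac{s^3}{6L},\qquad\Delta(s)=\sigma'(s)=\frac{L^2-s^2}{2L}.$$

**Lemma 6.** *The following holds uniformly for solutions of (S1) with $|w|\le2$.*

*(i) On $|t|\le t_1$, that is for $|s|\le2L$, they follow up to $o(1)$ the reduced system*
$$
\frac{dI}{ds}=\mu j(I)\cos\psi,\qquad\frac{d\vartheta}{ds}=-\mu j'(I)\sin\psi,\qquad\psi=\vartheta+\sigma(s).\tag{S12}
$$

*(ii) On each of the intervals $t_1\le\pm t\le T/4$, $w$ changes by at most $C(\mu^2+\mu/L)+o(1)$.*

*Proof.* For $|w|\le2$, the coefficients in (S6) satisfy $|a_k|+\|Da_k\|\le C/(1+k^2)$. On an interval where $d_k=k+\dot\phi$ is monotone and nonzero, integration by parts gives

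$$
\Big|\beta\int f_k(w(t),t)\,dt\Big|\le\frac C{1+k^2}\Big(\frac\beta{\min|d_k|}+\beta^2\int\frac{dt}{|d_k|}\Big).\tag{S13}
$$

We apply this on subintervals of $[-T/4,0]$ and of $[0,T/4]$.

For $k\ne0,-1$ we have $|d_k|\ge1/2$, and the total contribution is $O(\beta+\beta^2T)=o(1)$. For $k=0$, we bound the integrand trivially within a distance $\nu^{-1/2}$ of $\pm T/4$ and use (S13) elsewhere. This gives $O(\beta\nu^{-1/2}+\beta^2\nu^{-1}|\ln\nu|)=o(1)$. The damping contributes $O(\kappa T)=o(1)$. Only $f_{-1}$ remains.

By the Jacobi–Anger expansion, $f_{-1}$ is the field with components $(\partial_\vartheta H,-\partial_IH)$ in the coordinates $(I,\vartheta)$, where $H=j(I)\sin(\vartheta+\phi(t)-t)$. For $|t|\le t_1$, Taylor's formula gives
$$\phi(t)-t=ht-\nu^2t^3/6+o(1)=\sigma(s)+o(1).$$
Since $\beta t_1$ is fixed, Grönwall's lemma proves (i).

For $t_1\le|t|\le T/4$, we have $h\le\nu^2t^2/8$ and $1-\cos\nu t\ge4\nu^2t^2/\pi^2$. Hence $|d_{-1}|\ge\nu^2t^2/4$, and the parenthesis in (S13) is at most $\mu/L+2\mu^2$. This proves (ii). ∎

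### B. Kicks and twists

Since $\phi(t+T/2)=-\phi(t)$, the function $\mathrm{Rot}_{\pi-T/2}\,w(t+T/2)$ solves (S1) whenever $w(t)$ does. This is the parity symmetry noted in Ref. [2]. On reaching $t=T/4$, we can thus apply this fixed rotation and restart from $t=-T/4$. Let $\Pi$ be the resulting return map to the time $s=L+U$. Then $\Pi^2$ is conjugate to $\mathcal P$.

We call *kicks* the two windows $|s\mp L|\le U$, and *drifts* the two stretches between them. One drift is $|s|\le L-U$. The other runs from $s=L+U$, through the restart, to $s=-L-U$. The map $\Pi$ consists of two *steps*, each made of a drift followed by a kick. Set $r=\sqrt{2\pi}\,\mu j(I_0)$, and let $\mathcal A$ be the annulus $|I-I_0|\le r/4$.

**Lemma 7.** *There are $U,\mu,L$ such that, for $\beta$ and $\kappa T$ small enough, each step has the following properties for orbits starting in $\mathcal A$.*

*(i) During the drift, $I$ changes by at most $r/8$.*

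*(ii) Take one orbit from each boundary circle of $\mathcal A$. Their increments of the lifted angle over the step differ by more than $5\pi$.*

*(iii) There is an angle $\vartheta_*$ such that, at the end of the step, $|I-I_0-r\cos(\vartheta-\vartheta_*)|\le r/2$.*

*Proof.* We first study (S12) for $I$ in a fixed neighborhood of $I_0$. The estimates below show that the orbits stay in that neighborhood.

• *Action during a drift.* Outside the kicks we have $|\Delta|\ge\frac12\big||s|-L\big|\ge U/2$. There, both $\int|\Delta'|\Delta^{-2}ds$ and $\int\Delta^{-2}ds$ are $O(1/U)$. Equation (S12) gives the exact identity
$$
\frac d{ds}\Big[I-\frac\mu\Delta j\sin\psi\Big]=\frac{\mu\Delta'}{\Delta^2}\,j\sin\psi .
$$
Hence $I$ changes by $O(\mu/U)$.

• *Angle during a drift.* In the same way,
$$
\frac d{ds}\Big[\vartheta-\frac\mu\Delta j'\cos\psi\Big]=-\frac{\mu^2}{\Delta}\Big[\frac{(j^2)''}4+q\cos2\psi\Big]+\frac{\mu\Delta'}{\Delta^2}\,j'\cos\psi ,
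$$
with $q=(jj''-j'^2)/2$. The oscillating term has a bounded integral, because
$$
\frac{q\cos2\psi}\Delta=\frac d{ds}\,\frac{q\sin2\psi}{2\Delta^2}+O\Big(\frac\mu{\Delta^2}+\frac{|\Delta'|}{|\Delta|^3}\Big).
$$
The increment of $\vartheta$ is therefore

$$
-\frac{\mu^2}4\int\frac{(j^2)''(I(s))}{\Delta(s)}\,ds+O(\mu).\tag{S14}
$$

• *Kick.* For $s=\pm L+s'$ we have $\sigma=\sigma(\pm L)\mp s'^2/2-s'^3/(6L)$. During the kick, $I$ and $\vartheta$ vary by $O(\mu U)$. The Fresnel integral is $\int_{-U}^Ue^{\mp is'^2/2}ds'=\sqrt{2\pi}\,e^{\mp i\pi/4}+O(1/U)$. The increment of $I$ is thus

$$
r\cos(\vartheta-\vartheta_*)+O\big(\mu/U+\mu^2U^2+\mu U^4/L\big),\tag{S15}
$$

where $\vartheta$ is the final angle and $\vartheta_*=-\sigma(\pm L)\pm\pi/4$.

• *Choice of the constants.* By Lemma 6, these estimates hold for (S1) with additional errors $O(\mu^2+\mu/L)+o(1)$. The restart adds the same angle to all orbits. Take $U$ large, then $\mu$ small, then $L$ large, so that all errors on $I$ in a drift, and all those in a kick, add up to less than $r/8$. This gives (i), and (S15) then gives (iii).

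By (i), the actions of the two orbits in (ii) stay on opposite sides of $I_0$, at least $r/4$ apart, during the drift. Their values of $(j^2)''$ therefore differ by at least $c\mu$, with a constant sign. On the part of each drift where $|s|\le2L$, the function $\Delta$ has a constant sign and $\int ds/|\Delta|\ge2\ln(L/U)-C$. By (S14), the two increments differ by at least $c\mu^3\ln(L/U)-C$. Increasing $L$ proves (ii). ∎

### C. Construction of the horseshoe

We conclude with the method of stretching along paths [16,17].

*Proof of Theorem 1(b).* At the end of each step, define two disjoint compact sectors
$$\mathcal S_\pm=\mathcal A\cap\{\pi/6\le\pm(\vartheta-\vartheta_*)\le5\pi/6\}.$$
A path *crosses* a sector if it lies in that sector and joins the two boundary circles of $\mathcal A$.

Take a crossing path and apply the next step. Initially, the lifted angles of its endpoints differ by at most $2\pi/3$. By Lemma 7(ii), they end up more than $4\pi$ apart. For each of the two new sectors, some subpath of the image thus stays in the angular range of that sector and joins its two sides.

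By Lemma 7(iii), and since $\cos(\pi/6)-1/2>1/4$, this subpath has $I-I_0>r/4$ at one end and $I-I_0<-r/4$ at the other. It therefore contains a path crossing the new sector.

Iterating gives nested compact subpaths, so every infinite sequence of sectors is followed by some orbit. The points whose forward $\Pi$-orbit stays in $\mathcal S_+\cup\mathcal S_-$ form a compact forward-invariant set $\Lambda$. Their itineraries define a continuous semiconjugacy onto the full shift on two symbols. Hence $\Pi$ has entropy at least $\ln2$ on $\Lambda$, and also on the compact invariant set $\bigcap_{k\ge0}\Pi^k(\Lambda)$. The system is therefore chaotic.

The constants $U,\mu,L$ are now fixed, and we only required $\beta\le c$ and $\kappa T\le c$. By (S11), $T=C\beta^{-3/2}$, so the second condition follows from $\beta^{3/2}Q\ge C$. ∎

## V. A sharper bound on $\beta$ to exclude period-doubling

In this last section we return to the variables and parameters of Eq. (1). We use the zero counting that underlies Zhukovskii's stability test for Hill's equation [18].

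*Proof of Theorem 3.* Let $y\not\equiv0$ be a real solution of

$$
y''+y'/Q+\big(1+\beta q(\tau)\big)y=0,\qquad|q|\le1,\tag{S16}
$$

and suppose that $y(\tau+\tau_0)=\ell\,y(\tau)$ for a real $\ell\ne0$. The function $v=e^{\tau/2Q}y$ solves $v''+(\omega_0^2+\beta q)v=0$. By Sturm's comparison theorem, consecutive zeros of $y$ are at least $\pi/\omega_+$ apart. If $\omega_->0$, zeros exist and are at most $\pi/\omega_-$ apart. The number $N$ of zeros per period thus satisfies

$$
\omega_-\tau_0/\pi\le N\le\omega_+\tau_0/\pi.\tag{S17}
$$

The zeros are simple, so $N$ is even if $\ell>0$ and odd if $\ell<0$.

The linearization of (1) around a $\tau_0$-periodic solution has the form (S16). Period-doubling requires a Floquet multiplier $\ell=-1$, and hence an odd integer in the interval (S17). This proves the first claim.

If the solution is a subharmonic, then $y(\tau)=x(\tau+T_d)-x(\tau)$ is $\tau_0$-periodic and not identically zero. By the mean value theorem, it also solves an equation of the form (S16). The interval (S17) then contains an even integer. If its length is less than 1, it contains no odd integer, which proves the second claim.

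Finally, $\omega_+-\omega_-\le\sqrt2\,\beta/\omega_0$ for all $\beta$, and $\pi/\sqrt2>2.22$. As $\beta\to0$ we have $\omega_+-\omega_-\sim\beta/\omega_0$, which gives the limiting constant $\pi$. ∎

## References

[1] L. Verney, R. Lescanne, M. H. Devoret, Z. Leghtas and M. Mirrahimi, *Structural instability of driven Josephson circuits prevented by an inductive shunt*, arXiv:1805.07542.

[2] M. Burgelman, P. Rouchon, A. Sarlette and M. Mirrahimi, *Structurally stable subharmonic regime of a driven quantum Josephson circuit*, Phys. Rev. Applied **18**, 064044 (2022), arXiv:2206.14631.

[3] J. Cohen, A. Petrescu, R. Shillito and A. Blais, *Reminiscence of classical chaos in driven transmons*, PRX Quantum **4**, 020312 (2023).

[4] M. Xia *et al.*, *Exceeding the parametric drive strength threshold in nonlinear circuits*, arXiv:2506.03456.

[5] X. You, A. Maiti and Y. Lu, *Strong-drive limits in Josephson circuits: from chaos to an unbound-resonance threshold*, arXiv:2609.04704.

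[6] S. Crovisier, E. Pujals and C. Tresser, *Mildly dissipative diffeomorphisms of the disk with zero entropy*, arXiv:2005.14278.

[7] M. Y. Li and J. S. Muldowney, *On R. A. Smith's autonomous convergence theorem*, Rocky Mountain J. Math. **25**, 365 (1995).

[8] G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. **57**, 15 (1953).

[9] C. Bonatti, *Un point fixe commun pour des difféomorphismes commutants de $S^2$*, Ann. of Math. **129**, 61 (1989). See also S. Firmo, J. Ribón and J. Velasco, arXiv:1306.0232.

[10] A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. **48**, 133 (1984).

[11] V. Gelfreich and A. Vieiro, *On exponentially accurate approximation of a near the identity map by an autonomous flow*, arXiv:2411.03188.

[12] P. Lochak, *Canonical perturbation theory via simultaneous approximation*, Russian Math. Surveys **47**(6), 57 (1992).

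[13] C. Simó and A. Vieiro, *Planar radial weakly dissipative diffeomorphisms*, Chaos **20**, 043138 (2010).

[14] N. N. Bogoliubov and Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-linear Oscillations* (Gordon and Breach, 1961).

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[16] J. Kennedy and J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[17] D. Papini and F. Zanolin, *On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations*, Adv. Nonlinear Stud. **4**, 71 (2004).

[18] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975).
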